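\documentclass[reqno,12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{qn}[thm]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}
\title{Rational densities and periodic extremal functions\\ for matroids over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\F$ be a finite field, and let $\M$ consist of the $\F$-representable matroids that avoid finitely many given minors, one of which is graphic. We prove that the maximum size of a simple rank-$n$ member of $\M$ is, for large $n$, the sum of a periodic function and a linear function of rational slope. The slope is attained by a subclass of bounded path-width. This confirms three conjectures of Geelen, Gerards and Whittle for these classes, and contains the periodicity theorems of Kapadia and Norin for graphs and of Kapadia for bounded branch-width.

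According to the well-quasi-ordering theorem announced by Geelen, Gerards and Whittle, every linearly dense minor-closed class over $\F$ has the form above. Our proof uses neither that theorem nor the announced structure theorem for matroid minors.
\end{abstract}

\section{Introduction}

A class of matroids is \emph{minor-closed} if it is closed under isomorphism and under taking minors. We only consider classes with members of every rank. Let $\eps(M)$ be the number of points of a matroid $M$. The \emph{extremal function} and the \emph{limiting density} of a class $\M$ are
\[ ex_\M(n)=\max\{\eps(M): M\in\M,\ r(M)=n\},\qquad d(\M)=\limsup_{n\to\infty}\frac{ex_\M(n)}{n}, \]
and $\M$ is \emph{linearly dense} if $ex_\M(n)=O(n)$. Geelen and Whittle~\cite{GW} proved that a minor-closed class of matroids representable over a fixed finite field is linearly dense if and only if it omits $M(K_t)$ for some $t$.

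Eppstein~\cite{Epp} asked whether limiting densities of minor-closed graph classes are always rational. Geelen, Gerards and Whittle~\cite[Conjectures 7.6--7.8]{GGW15}, extending conjectures of Norin, made three predictions about every linearly dense minor-closed class of matroids: that $ex_\M(n)/n$ has a rational limit, that a subclass of bounded path-width attains this limit, and that $ex_\M(n)-d(\M)n$ is eventually periodic.

Two cases are known. Kapadia~\cite{Kap} treated classes of bounded branch-width over a finite field. Kapadia and Norin~\cite{KN} treated graphs, using the graph minor theorem and the Flat Wall theorem, and observed that the matroid analogues of these tools were missing. The conjectures remained open even for the binary matroids with no $M(K_t)$-minor, for general $t$.

\vskip 5pt
Call a class \emph{finitely based over $\F$} if it consists of the $\F$-representable matroids with no minor in some finite list. In our main results, $\F$ is any finite field and $\M$ is any linearly dense class that is finitely based over $\F$.

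\begin{thm}\label{t:rational}
The limit of $ex_\M(n)/n$ exists and is rational.
\end{thm}

\begin{thm}\label{t:pathwidth}
There is a minor-closed class $\M'\subseteq\M$ of bounded path-width such that $ex_{\M}(n)-ex_{\M'}(n)$ is bounded.
\end{thm}

\begin{thm}\label{t:periodic}
There are a positive integer $P$ and rationals $a_0,\ldots,a_{P-1}$ such that $ex_\M(n)=d(\M)n+a_i$ for all sufficiently large $n\equiv i\pmod P$.
\end{thm}

Geelen, Gerards and Whittle~\cite{GGW14} have announced that the $\F$-representable matroids are well-quasi-ordered by minors, so that every minor-closed class of them is finitely based. Together with that result, Theorems~\ref{t:rational}--\ref{t:periodic} settle the three conjectures over all finite fields. To our knowledge its proof has not appeared, so we keep the finite list as a hypothesis.

The hypothesis is known to hold for classes of bounded branch-width~\cite{GGW02} and, by the graph minor theorem~\cite{RS}, for classes of graphic or cographic matroids. So Theorem~\ref{t:periodic} contains the periodicity theorems of~\cite{Kap} and~\cite{KN}.\footnote{Given a minor-closed graph class $\mathcal G$, add a universal vertex to each member and let $\M$ consist of the minors of the resulting cycle matroids. Then $ex_\M(n)=ex_{\mathcal G}(n)+n$.}

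\vskip 5pt
Apart from basic matroid theory and the Geelen--Whittle theorem, we rely on two results.
\begin{itemize}
\item The grid theorem~\cite{GGW07}: an $\F$-representable matroid of sufficiently large branch-width has the cycle matroid of any given planar graph as a minor.
\item Tutte's linking theorem, in the form of~\cite[Theorem 4.2]{GGW07}: for disjoint $S,T\subseteq E(M)$ there is a minor $N$ of $M$ on $S\cup T$ with $\lambda_N(S)=\kappa_M(S,T)$, $N|S=M|S$ and $N|T=M|T$.
\end{itemize}

Several ideas come from earlier work. Kapadia and Norin~\cite{KN} look for a piece of a graph that can be both contracted and repeated, grow a ``diamond'' around an edge, and obtain periodicity from small pieces inside large ones. We follow them in all three respects. Our closure operator is that of the tangle matroid~\cite{GGW09}. Sets that meet every circuit in at most two elements, which play a central role below, were studied by Seymour~\cite{Sey} and recently by Geelen, Gerards and Whittle~\cite{GGW26}, though we do not use their characterizations. In place of a flat wall we show that many copies of one piece of the matroid can be wired together in any planar pattern. Linear density then restricts the piece severely.

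\vskip 5pt
Section~\ref{s:patch} introduces our terminology and states the main structural result, Theorem~\ref{t:struct}. Section~\ref{s:proofs} deduces Theorems~\ref{t:rational}--\ref{t:periodic} from it. Section~\ref{s:struct} proves Theorem~\ref{t:struct} assuming the wiring statement, Theorem~\ref{t:wire}, which is proved in Section~\ref{s:wire}. Section~\ref{s:remarks} lists open problems.

\subsection*{Notation}

We follow Oxley~\cite{Ox}. Fix $\F$ and $\M$ as above, let $q=|\F|$, and fix an integer $c$ with $ex_\M(n)\le cn$.

A \emph{configuration} is a family of vectors over $\F$ indexed by a finite set $E$. It is determined by its space of linear dependencies, and its dual has the orthogonal space. We rescale elements freely, identify a subset with the restriction to it, and say that a configuration is in $\M$ if its matroid is. The span of $A\subseteq E$ is $\spn A$, and a \emph{flat} is a subspace of this form. For any subspace $W$, we write $M/W$ for the image of $M$ modulo $W$. Subspaces, or sets that span them, are \emph{skew} if their sum is direct.

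Let $\partial A=\spn A\cap\spn{E-A}$. The \emph{order} of $A$ is $\lambda(A)=\dim\partial A$. The \emph{path-width} is the least $w$ such that some ordering of $E$ has all initial segments of order at most $w$. The least order of a set containing $S$ and disjoint from $T$ is $\kappa(S,T)$. As a function of $T$ it is the rank function of a matroid.

Configurations on the same set with dependency spaces $\mathcal C,\mathcal C'$ are at \emph{distance} $\dim(\mathcal C+\mathcal C')-\dim(\mathcal C\cap\mathcal C')$; compare~\cite{GGW15}. Distance is invariant under duality and does not increase under corresponding minor operations. If $N,N'$ are at distance $w$, then $r(N)\le r(N')+w$ and $\eps(N')\le q^w(\eps(N)+1)$.

\section{Cheap flats and the statement of the main structural result}\label{s:patch}

Our aim is to show that every large member of $\M$ has a small flat whose contraction loses no more points, per unit of rank, than some path-like members of $\M$ possess.

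\subsection*{Cheap flats}

A rational $\delta$ is \emph{attainable} if some minor-closed $\M'\subseteq\M$ of bounded path-width has $ex_{\M'}(n)\ge\delta n-O(1)$. For a subspace $W$, let $\eps_W(M)$ count the points of $M$ outside $W$. For a flat $Y$ skew to $W$ put
\[ \cost_W(M,Y)=\eps_W(M)-\eps_W(M/Y). \]
We call $Y$ \emph{$W$-cheap} if it is non-zero, skew to $W$, and $\cost_W(M,Y)/\dim Y$ is attainable. The cost does not decrease when we add elements to $M$, or enlarge $W$ while keeping it skew to $Y$. Enlarging $W$ to $\spn{E-H}+W$ gives the following.

\begin{obs}\label{o:inside}
Let $H\subseteq E(M)$ and $U=\spn H\cap(\spn{E-H}+W)$. Every $U$-cheap flat of $H$ is $W$-cheap in $M$.
\end{obs}

\subsection*{Patches and their types}

A \emph{patch} of order $k$ is a pair $(H,U)$, where $H$ is a configuration and $U\subseteq\spn H$ is a $k$-dimensional subspace with a fixed ordered basis $B$. If $H\subseteq E(M)$ and $\partial H\subseteq U$, then $H$ is glued to the rest of $M$ along $U$, and can be \emph{replaced} by any other patch of order $k$.

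Let $n$ bound the sizes of the minors that define $\M$. The \emph{type} of $(H,U)$ records which points of $U$ belong to $H$, and which configurations occur as minors of $H\cup B$ that retain $B$ and at most $n$ other elements. There are finitely many types of each order. Minors commute with gluing, so replacing a patch by one of the same type preserves the minors with at most $n$ elements. In particular, it preserves membership in $\M$. It also preserves the type of any larger patch in which the replacement is made.

\begin{lem}\label{l:chain}
For every $w$ there is $L$ with the following property. If $H_1\subsetneq\cdots\subsetneq H_L$ are sets of order at most $w$ in some configuration, and $H_L$ is simple and in $\M$, then $H_L$ has a $\partial H_L$-cheap flat.
\end{lem}

\begin{proof}
We use induction on $w$. Cut the chain into many long intervals. If each contains indices $i\le j$ with $\kappa(H_i,E-H_j)<w$, we obtain a long chain of smaller order, and finish by induction and Observation~\ref{o:inside}. Otherwise there are $i,j$ with $j-i>q^w$ such that $(H_i,\partial H_i)$ and $(H_j,\partial H_j)$ have order $w$ and the same type, and $\kappa(H_i,E-H_j)=w$.

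The linking theorem gives a flat $Y$ of $H_j-H_i$, skew to $\partial H_j$, with $\spn{H_j}=\spn{H_i}\oplus Y$ and $\partial H_i+Y=\partial H_j+Y$. It is non-zero, as $H_j-H_i$ is too large to lie in $\partial H_i$. Its cost in $H_j$ relative to $\partial H_j$ is at most $a=\eps_{\partial H_j}(H_j)-\eps_{\partial H_i}(H_i)$.

Starting from $H_j$, repeatedly replace the innermost copy of $H_i$ by $H_j$. The results lie in $\M$ and have bounded path-width. Each step adds $\dim Y$ to the rank and $a$ to the number of points outside the outer boundary, and each configuration is a minor of the next. So $a/\dim Y$ is attainable, and Observation~\ref{o:inside} applies.
\end{proof}

Let $(H,U)$ be a patch, let $Z\subseteq U$ be a subspace, and let $Y$ be a non-zero flat of $H$, skew to $Z$, with $Y+U=\spn H$. A \emph{$(k,w)$-replica} of these data is a configuration partitioned into copies $H_1,\ldots,H_k$ of $H$, in which the copies of $Z$ coincide and
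\begin{description}
\item[(R1)] $\partial H_j\subseteq U_j$, and $\spn{H_j}$ is skew to $\sum_{l\ne j}Y_l$, for every $j$;
\item[(R2)] any $m$ consecutive copies together have rank at most $m\dim Y+w$.
\end{description}

\begin{lem}\label{l:replica}
For every $w$ there is $k$ such that, if $\dim U\le w$ and $\M$ contains a $(k,w)$-replica, then $Y$ is $Z$-cheap in $H$.
\end{lem}

\begin{proof}
Whether $\M$ contains a $(k,w)$-replica depends only on the type of $(H,U)$ and the subspaces $Z$ and $Y\cap U$, and is monotone in $k$. So for large $k$ it implies that there are replicas of every length. In such a replica, contract $Y_k,Y_{k-1},\ldots$ one element at a time. By (R1), each $Y_j$ removes at least $a=\cost_Z(H,Y)$ points. Hence when $m$ of these flats remain there are at least $ma$ points, and the rank is at most $m\dim Y+w$. Finally $\lambda(H_1\cup\cdots\cup H_j)\le2w$ by (R1) and (R2), so the path-width is bounded.
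\end{proof}

\begin{lem}\label{l:apex}
Let $Z$ be a vector space. Suppose that, for every $k$, some member of $\M$ has subsets $Q_1,\ldots,Q_k$ whose spans contain $Z$ and which are connected and skew modulo $Z$. Then $\dim Z\le2c$.
\end{lem}

\begin{proof}
Let $Q$ be one of these sets and let $m=\dim Z$. Each dependency of $Q/Z$ sums to a vector of $Z$, its \emph{label}, and the labels span $Z$. Build $Q/Z$ by an ear decomposition, so that each step keeps it connected and raises the nullity by one. Consider the step at which the span of the labels grows from $Z'$ to $Z''$, with $\dim Z''=j$, and let $e$ be in the new ear. In a connected configuration the circuits through $e$ span all dependencies. So their labels span $Z''$, and none lies in $Z'$. Thus the circuits of $Q/Z$ have at least $\sum_{j\le m}j$ non-parallel labels.

Contracting all but one element of a circuit leaves $Z$ intact and puts the last element on the label. For large $k$, many $Q_i$ offer the same labels, and we can realize each label in a different $Q_i$. Hence $\binom{m+1}2\le cm$.
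\end{proof}

\subsection*{Large configurations}

To avoid a long hierarchy of constants, we work in a countable ultrapower of the usual universe. All definitions and results transfer to it. From now on \emph{finite} has its standard meaning, and a \emph{large} configuration is one whose size is an infinite nonstandard integer. Sets of elements and subspaces are internal, except in the last proof of Section~\ref{s:proofs}. Sequences are indexed by the standard integers.

A \emph{scaffold} of a large configuration $M$ is a minor $G$ that is the bond matroid of a complete graph of infinite order or, if $M$ has no such minor, of a square grid of infinite side. By the grid theorem, $M$ has a scaffold if its branch-width is infinite. We may assume that the dependencies of $G$ form the cut space of its graph.

Every partition of $E(G)$ of finite order has a finite side. Indeed, otherwise infinitely many skew circuits of $G^*$ would meet both sides. Call a set \emph{small} if it has finite order and contains only finitely many elements of $G$. A union of two small sets is small.

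Given a subspace $W$ of finite dimension, let $M^+$ be obtained from $M$ by adding every point of $W$ as a new element. For disjoint sets $X,A$ in $M^+$ put $\mu_X(A)=\lambda(X\cup A)-\lambda(X)$. We call $A$ \emph{indecomposable over $X$} if it has no partition into non-empty sets $A',A''$ with $\mu_X(A)=\mu_X(A')+\mu_X(A'')$.

\begin{thm}\label{t:struct}
There is a finite $\theta$ with the following property. Let $M\in\M$ be large and simple, with a scaffold $G$, and let $W$ have finite dimension. Then there is a sequence of patches $(P_i,U_i)$ of order at most $\theta$, with $P_i\subsetneq E(M)$, and there are flats $Y_i$ of $P_i$, such that:
\begin{description}
\item[(S1)] If each $Y_i'$ is either $Y_i$ or a $U_i$-cheap flat of $P_i$, then $(Y_i')$ has an infinite subsequence whose non-empty finite sums are all direct and $W$-cheap in $M$.
\item[(S2)] There are a small set $X$ of $M^+$ containing the added points, and sets $H_i\supseteq P_i$, such that $X\cup H_i$ is small, $H_i$ meets $E(G)$, and $H_i$ is indecomposable over $X$.
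\end{description}
\end{thm}

\section{Proof of Theorems~\ref{t:rational}--\ref{t:periodic}}\label{s:proofs}

\begin{lem}\label{l:key}
For every $s$ there is $p(s)$ such that every simple $M\in\M$ with at least $p(s)$ elements has a $W$-cheap flat of dimension at most $p(s)$, whenever $\dim W\le s$.
\end{lem}

\begin{proof}
We may assume $s\ge\theta$. If no finite number works as $p(s)$, then some infinite $n$ fails. Take a counterexample $(M,W)$ for $n$ with $|E(M)|$ minimum.

If $M$ has finite branch-width, root a branch-decomposition and repeatedly pass to the larger branch. Sizes at most halve, so we meet an infinite chain of finite sets of bounded order. Lemma~\ref{l:chain}, applied in $M^+$, and Observation~\ref{o:inside} give a $W$-cheap flat of finite dimension.

Otherwise apply Theorem~\ref{t:struct}. If $|P_i|<n$, let $Y_i'=Y_i$. If not, minimality gives a $U_i$-cheap flat $Y_i'$ of $P_i$ of dimension at most $n$. By (S1) some $Y_i'$ is $W$-cheap in $M$. Both cases contradict the choice of $M$.
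\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:rational} and~\ref{t:pathwidth}]
Let $\delta$ be the largest attainable fraction with denominator at most $p(0)$. By Lemma~\ref{l:key} and induction on the rank, $ex_\M(n)\le\delta n+p(0)$. As $\delta$ is attainable, a subclass of bounded path-width has extremal function at least $\delta n-O(1)$.
\end{proof}

For periodicity we need many cheap flats, with a bound on their dimension that does not depend on their number. The next lemma provides this along a chain of separations. A countably infinite simple family of vectors $A$ is \emph{thin} if its finite subsets are in $\M$ and it is the union of an increasing chain of finite sets of bounded order. Cost in $A$ means the supremum of the costs in its finite subsets.

\begin{lem}\label{l:thin}
There is $p$ such that every thin $A$ has a $W$-cheap flat of dimension at most $p$ for every finite-dimensional $W$.
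\end{lem}

\begin{proof}
Let $(A,W)$ be a counterexample for some $p\ge p(2c)$, with $W\subseteq\spn A$. By Lemma~\ref{l:key} and Observation~\ref{o:inside}, for every finite $F\subseteq A$ and every $s$ with $p(s)\le p$,
\begin{equation}\label{e:nobig}
\text{if }\dim\bigl(\spn F\cap(\spn{A-F}+W)\bigr)\le s,\text{ then }|F|<p(s).
\end{equation}
We first put $A$ in a normal form. A \emph{tail} is a cofinite subset of $A$. The intersection $Z$ of the spans of all tails has finite dimension, and every finite-dimensional subspace meets the span of some tail inside $Z$. For the rest of the proof, components and orders in $A$ are taken modulo $Z$.

Suppose that a tail has infinitely many finite components. All but finitely many such components $Q$ satisfy $\spn Q\cap(\spn{A-Q}+W)\subseteq Z$, and infinitely many have the same space $\spn Q\cap Z$. This space has dimension at most $2c$ by Lemma~\ref{l:apex}, so $|Q|<p(2c)$. Infinitely many of these components are isomorphic and form replicas. Lemma~\ref{l:replica} then gives a cheap flat in one of them, a contradiction.

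The number of infinite components of a tail is bounded, as $A$ is thin. Choose a tail maximizing this number, replace $A$ by one of its infinite components, and adjust $W$ as in Observation~\ref{o:inside}. Now every tail has a cofinite component. Choosing each set large enough in turn, partition $A$ into finite \emph{segments} $S_0,S_1,\ldots$, each spanning $Z$, with $W\subseteq\spn{S_0}$, so that
\begin{equation}\label{e:band}
\spn{S_{<j}}\cap\spn{S_{>j}}=Z\quad\text{and}\quad\spn{S_{\le j}}\cap\spn{S_{\ge j}}=\spn{S_j}\qquad(j\ge1),
\end{equation}
and so that $S_j$ lies in one component of $S_{j-1}\cup S_j\cup S_{j+1}$ for $j\ge2$. For $j$ in a residue class modulo $4$ these components are skew. Hence $\dim Z\le2c$ by Lemma~\ref{l:apex}.

A \emph{stretch} $R$ is a union of consecutive segments $S_j$ with $j\ge2$. For $F\subseteq R$ we have:
\begin{itemize}
\item[(a)] if $F$ misses a segment, then its order in $R$ is the sum of the orders of its parts on the two sides of that segment;
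\item[(b)] if neither end segment of $R$ is split by $F$, then extending $F$ constantly beyond each end gives a set of the same order in $A$;
\item[(c)] $F$ splits at most $4\lambda_R(F)+2$ segments.
\end{itemize}
Here (a) and (b) follow from \eqref{e:band}, and (c) from the skew components.

If the lemma fails, all this holds in the ultrapower with $p$ infinite. Then, by \eqref{e:nobig}, a subset of a stretch with finite order in $A$ is finite. Suppose that a set of finite order in $R$ contains one segment and misses another. By (a) and (b), some set of finite order in $A$ contains all segments before $R$ and misses all segments after $R$. This cannot happen for two stretches at infinite distance, since the difference of the two sets would be infinite and of finite order. So it does not happen in stretches that are sufficiently far out, and we consider only those.

By (c), every partition of finite order of such a stretch has a side that meets only finitely many segments. If the stretch is infinitely long, three such sides cannot cover it, so its branch-width is infinite. Hence there are stretches $R_0\subseteq R$, with $R_0$ infinitely far from the ends of $R$, such that a minor $G$ of $R_0$ is a scaffold of $R$. (Use a complete graph if some stretch provides one, and a grid otherwise.) A set of finite order that meets only finitely many segments has finitely many elements in $R_0$, by (a) and (b). So these are exactly the small sets.

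Apply Theorem~\ref{t:struct} to $R$, $G$ and $Z$. By (S1) and Lemma~\ref{l:key}, some $P_i$ has a flat $Y$ of dimension at most $p(\theta)$ that is $Z$-cheap in $R$. By (S2) and (a), $P_i$ lies within finitely many segments of $R_0$. By \eqref{e:band}, contracting $Y$ then merges no element outside $R$, and no point of $W$ outside $Z$, with another point. So $Y$ is $W$-cheap in $A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:periodic}]
The function $g(n)=ex_\M(n)-d(\M)n$ is bounded and $d(\M)$ is rational, so $g$ takes finitely many values. Let $p\ge p(\theta)$ satisfy Lemma~\ref{l:thin}. It suffices to prove $g(n-p!)\ge g(n)$ for all large $n$, or equivalently for all infinite $n$. Let $M\in\M$ be simple of rank $n$, with $ex_\M(n)$ elements. We claim that there is an infinite sequence of flats of dimension at most $p$ whose finite sums are direct and $0$-cheap. Infinitely many of them have equal dimension, so the claim gives a $0$-cheap flat of dimension $p!$. Attainable numbers are at most $d(\M)$, so contracting this flat proves the inequality.

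If $M$ has infinite branch-width, the claim follows from (S1) and Lemma~\ref{l:key}. Otherwise there is a chain $A_1\subsetneq A_2\subsetneq\cdots$ of finite sets of bounded order, each containing all elements in its span. Their union $A$ is thin. The vectors that lie in $\partial A_j$ for all large $j$ form a finite-dimensional space $Z$, and we may assume $Z\subseteq\spn{A_1}$. Put $j_0=1$. Choose a $\spn{A_{j_{k-1}}}$-cheap flat $Y_k$ of $A$ with $\dim Y_k\le p$. As $Y_k$ is skew to $Z$, we can then choose $j_k$ so that $Y_k$ lies in $\spn{A_{j_k}}$ and is skew to $\spn{E-A_{j_k}}$.

Contracting $Y_k$ merges no element outside $A_{j_k}$ with another, so $Y_k$ is $\spn{A_{j_{k-1}}}$-cheap in $M$. The sum $Y_1+\cdots+Y_{k-1}$ is skew to $\spn{E-A_{j_{k-1}}}$, so contracting earlier flats does not change this cost. The claim follows.
\end{proof}

\section{Proof of Theorem~\ref{t:struct}}\label{s:struct}

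Contracting an edge of a graph merges the other two edges of each triangle through it. We will grow a patch from an element of $G$ by absorbing such pairs, which we call pages. We must show that the process stops at a patch that has long replicas.

\subsection*{Petals}

We work in $M^+$, with ground set $E$. If $S$ lies in a small set, let $\rho(S)$ be the least order of a small set containing $S$. The function $\rho$ is submodular, and there is a unique largest small set $\cl(S)\supseteq S$ of order $\rho(S)$. Sets of this form are \emph{closed}, and they contain all elements in their span. A \emph{kernel} is a closed set containing the added points. Any two kernels lie in a third.

Fix a non-principal ultrafilter on the standard integers, and say that a statement holds for \emph{most} $i$ if it holds on a member of the ultrafilter. A quantity with finitely many possible values is constant for most $i$.

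Let $(S_i)$ be a sequence of sets of bounded size. Its \emph{petals} over a kernel $X$ are the sets $P_i=\cl(X\cup S_i)-X$. The value of $\mu_X(P_i)=\rho(X\cup S_i)-\rho(X)$ for most $i$ does not increase with $X$. Its minimum $d$ is the \emph{rank} of the sequence, and we use only kernels that attain it.

\begin{lem}\label{l:petal}
Let $P_i$ be the petals over $X$. There are subspaces $Z\subseteq U_i\subseteq\spn{P_i}$ with $\dim U_i=d+\dim Z$ such that the following hold for every kernel $X'\supseteq X$ and most $i$.
\begin{itemize}
\item[(i)] $P_i$ is contained in the corresponding petal over $X'$.
\item[(ii)] $\spn{P_i}\cap\spn{X'}=Z$ and $\spn{P_i}\cap\spn{E-X'-P_i}=U_i$.
\item[(iii)] $\spn{P_i}\cap\spn{X'\cup\{e,e'\}}\subseteq U_i$ for all $e,e'\notin P_i$.
\end{itemize}
\end{lem}

\begin{proof}
Let $A=X\cup P_i$, so that $\lambda(A)=\lambda(X)+d$. We have $\lambda(A\cup X')\ge\lambda(X')+d$ and $\lambda(A\cap X')\ge\lambda(X)$, the latter with equality only if $A\cap X'=X$. Submodularity forces equality in both. This gives (i) and $\mu_{X'}(P_i)=d$, and shows that $A,X'$ is a modular pair. So $\spn{P_i}\cap\spn{X'}=\spn{P_i}\cap\spn X$. This is a subspace of the finite space $\partial X$, and so equals a fixed $Z$ for most $i$.

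Expanding $\mu_{X'}(P_i)=d$ shows that $\spn{P_i}\cap\spn{E-X'-P_i}$ has dimension $d+\dim Z$. So it does not depend on $X'$, and we call it $U_i$. By (i), most $P_i$ avoid any given small set. In particular they avoid a given $P_j$, whence $Z\subseteq U_i$.

For (iii), suppose that for most $i$ a vector $v_i\in\spn{P_i}$ equals $g_i+x_i$, where $x_i\in\spn{X'}$ and $g_i$ is spanned by at most two elements outside $P_i\cup X'$. Then $x_i\in\partial X'$, so $x_i$ is constant for most $i$. Fix one such index $j$. For most $i$ we get $v_i=g_i+v_j-g_j\in\spn{E-X'-P_i}$.
\end{proof}

The petals are \emph{stable} if equality holds in (i), for every $X'$ and most $i$.

\begin{lem}\label{l:stable}
A sequence of rank $d\ge1$ has a kernel for which one of the following holds.
\begin{itemize}
\item[(i)] Most $P_i$ contain a patch $(Q_i,V_i)$ of order at most $(4c+1)d$ that has a $V_i$-cheap flat, and all $V_i$-cheap flats of $Q_i$ are $U_i$-cheap in $P_i$.
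\item[(ii)] The petals are stable and $\dim U_i\le(4c+1)d$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{l:petal}(ii), we can choose infinitely many petals that are skew modulo $Z$, within any member of the ultrafilter.

Suppose that, for some kernel, most $P_i/Z$ have more than $2d$ components. The vectors of $U_i/Z$ that involve at most two components span a space of dimension at most $d$. So some component $Q_i$ is involved in none of them. The space $V=\spn{Q_i}\cap Z$ is constant for most $i$, and $\dim V\le2c$ by Lemma~\ref{l:apex}. By the choice of $Q_i$, a flat $Y$ of $Q_i$ skew to $V$ is skew to $U_i$ and has $\cost_{U_i}(P_i,Y)=\cost_V(Q_i,Y)$. Most patches $(Q_i,V)$ have the same type, so replacement gives arbitrarily long replicas of any one of them, with $Y$ a complement of $V$. Lemma~\ref{l:replica} gives (i).

Otherwise Lemma~\ref{l:apex}, applied to each component, gives $\dim Z\le4cd$ for every kernel. If (ii) fails, there are arbitrarily long chains of kernels over which the petals strictly increase for most $i$. Delete the last kernel of such a chain. The petals now have order at most $(4c+1)d$, and Lemma~\ref{l:chain} gives (i) with $Q_i$ the largest of them.
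\end{proof}

For stable petals, identify each $U_i/Z$ with $\F^d$. A \emph{page} at a non-zero $v\in\F^d$ is a sequence of pairs $e_i,e_i'\notin P_i$ such that $v\in\spn{X'\cup\{e_i,e_i'\}}/Z$ for some kernel $X'$ and most $i$. As $X'\cup P_i$ is closed and $v\notin\spn{X'}/Z$, both elements occur with non-zero coefficient and neither lies in $X'$. The same holds for every larger kernel. So adding the page to $(S_i)$ raises the rank by exactly one. A flat $Y_i$ of $P_i$ is \emph{page-free} if there is no page at the image of a vector of $Y_i\cap U_i$.

\begin{lem}\label{l:sum}
Let $Y_i$ be a flat of $P_i$. Suppose that most $Y_i$ are $U_i$-cheap in $P_i$, or that the petals are stable and most $Y_i$ are page-free and $Z$-cheap in $P_i$. Then some infinite subsequence has all non-empty finite sums direct and $W$-cheap in $M$.
\end{lem}

\begin{proof}
Let $V$ be $U_i$ in the first case and $Z$ in the second. We choose indices one at a time. Let $X'$ be a kernel containing the petals chosen so far, and let $F$ be a sum of some of their flats. By Lemma~\ref{l:petal}(ii) and induction, $F$ is skew to $\spn X$ and to most $\spn{P_i}$.

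Suppose that a non-zero $v\in Y_i$ lies in $\spn{e,e'}+F$. For most $i$ we cannot have $e,e'\notin P_i$, since Lemma~\ref{l:petal}(iii) would give $v\in U_i$ and a page at $v$. Suppose that $e\in P_i$ and $e'\notin P_i$ both occur. After scaling, $e-v\in U_i$ by the same lemma. In the stable case $e'\in X'$, as $X'\cup P_i$ is closed, and so $e-v\in Z$. Thus $e$ lies in $V+Y_i$ but not in $V$, and is counted as lost in $\cost_V(P_i,Y_i)$. It follows that $\cost_W(M/F,Y_i)\le\cost_V(P_i,Y_i)$. Choose $i$ so that this holds for every $F$. Then the cost of any sum is at most the sum of these bounds, as required.
\end{proof}

Choose distinct $y_i\in E(G)$. If $G$ comes from a grid, take horizontal edges along the diagonal, infinitely far from each other and from the boundary. We build a tree of sequences. Its root is $(\{y_i\})$, of rank one. A node of rank at most four has one child for each $v$ that has a page, obtained by adding one such page. Finally we form the union of all the nodes. All these sequences have rank at most some $d_0$ depending only on $q$. Put $\theta=(4c+1)d_0$.

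Over large enough kernels, most petals of each sequence are indecomposable. Indeed, if $\mu_X$ is additive on a partition, then it is additive on the induced partition of each subset, and the parts are skew modulo $\spn X$. By induction the earlier petals lie in the part containing $y_i$, and by skewness so do their pages. Thus one part contains $S_i$. The other has $\mu_X\le0$, and is empty because $X$ is closed.

We apply Lemma~\ref{l:stable} to each sequence as it is created, using only kernels that contain the earlier ones. If outcome (i) ever occurs, Theorem~\ref{t:struct} follows from Lemma~\ref{l:sum}. So assume that (ii) always holds, and fix a kernel $X$ that serves for all the sequences and pages. From now on $H_i$, $U_i$, $Z$ and $d$ refer to the union, and a node with petals $P_i$ has spaces $U_{P_i}$ and $Z_P$. By Lemma~\ref{l:sum}, it remains to prove:
\begin{equation}\label{e:goal}
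\text{for most $i$, the petal $P_i$ of some node has a page-free $Z_P$-cheap flat.}
\end{equation}

Let $\bar M=(M^+\setminus X)/Z$. A set $A\subseteq H_i$ has order $\mu_X(A)$ in $\bar M$. So, in $\bar M$, a petal $P_i$ has $\partial P_i\cong U_{P_i}/Z_P$, and every set $A$ with $P_i\subsetneq A\subseteq H_i$ has larger order than $P_i$. A page at $v$ satisfies $v=e_i-e_i'$ in $\bar M$, after scaling.

\subsection*{Networks}

Let $J$ be a configuration with a set $T$ of elements called \emph{terminals}. Let $\Gamma$ be an oriented graph whose edges may end at terminals as well as at vertices, with at most one edge at each terminal. We define two configurations on $(E(J)-T)\cup E(\Gamma)$.
\begin{itemize}
\item In the \emph{flow network} $J[\Gamma]$, each edge is a new vector. We impose the relations that the signed sum at each vertex is zero, and that each terminal equals the edge leaving it, or zero if there is none.
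\item In the \emph{potential network} $J\spn\Gamma$, the vertices are new independent vectors, and each edge is the difference of its ends.
\end{itemize}
Comparing dependencies with linear functionals shows that $J\spn\Gamma^*=J^*[\Gamma]$.

Fix $i$. A \emph{gadget} is a configuration $J$ on $H_i\cup T$, with $T$ finite and cyclically ordered, whose restriction and contraction to $H_i$ are those of $\bar M$. For a \emph{planar network on $J$}, take finitely many skew copies of $J$, draw them as disjoint discs with their terminals in clockwise order, and draw $\Gamma$ outside the discs without crossings.

If $G$ comes from a grid, then $M$ has no $M(K_t)^*$-minor for some finite $t$, and we enlarge the bound in the definition of type to cover this matroid. Most patches $(H_j,U_j)$ have the same type, using bases that extend a basis of $Z$. A \emph{host} is obtained from $M^+\setminus X$ by replacing finitely many disjoint such patches by copies of $(H_i,U_i)$, and then passing to the quotient by $Z$. Before the last step it lies in $\M$. Using the Geelen--Whittle theorem we obtain:
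\begin{description}
\item[(Sp)] The configurations within a fixed distance of minors of hosts are linearly dense. If $G$ comes from a grid, so are their duals.
\end{description}

\begin{thm}\label{t:wire}
For most $i$ there are a gadget $J$ and a finite $w$ such that one of the following holds, with the copies of $H_i$ in the network corresponding to those in the host.
\begin{description}
\item[(N1)] Every planar flow network on $J$ is within distance $w$ of a minor of a host.
\item[(N2)] $G$ comes from a grid, and every planar potential network on $J$ is within distance $w$ of a minor of a host.
\end{description}
\end{thm}

The proof is in Section~\ref{s:wire}. We fix such a gadget and drop the index $i$. In case (N1) we contract terminals until $T\subseteq\spn H$. In case (N2) we delete terminals until $T$ is independent. There, if $C$ is a basis of $J/T$, each element of $J/C$ is a combination of terminals. We say that it \emph{uses} those with non-zero coefficient, and call it a \emph{link} if it uses exactly two.

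\begin{lem}\label{l:three}
In case (N1), no cocircuit of $J$ contains three terminals. In case (N2), no circuit contains three terminals, and no $J/C$ has two links whose ends alternate in the cyclic order.
\end{lem}

\begin{proof}
In case (N1), contract the complement of such a cocircuit. The remaining terminals are $a_1x,\ldots,a_mx$ in cyclic order, with $m\ge3$ and all $a_j\ne0$. Joining consecutive terminals at a vertex replaces them by their sum. We can group them into three intervals with non-zero sums, unless their total is zero and $a_1=-a_2=a_3$. In that case we can group them as $x,-x,x,-x$.

Draw $n$ parallel wires carrying independent vectors $x_1,\ldots,x_n$. Tying off their ends changes the distance by at most two. With three groups, a copy of $J$ transforms the values $(u,v)$ of adjacent wires into $(\alpha u,v+\beta u)$, where $\alpha,\beta\ne0$. For $k=n-1,\ldots,1$, apply this to the pairs $(k,k+1),\ldots,(n-1,n)$ in turn. For all $k<l$ we obtain an edge whose first and last non-zero coordinates are $x_k$ and $x_l$. With four groups, a copy transforms $(u,v,z)$ into $(u+v,-v,z+v)$, and these reflections produce every $x_k+\cdots+x_l$. In both cases we contradict (Sp).

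In case (N2), the same argument for $J^*$ gives the first assertion. Contracting two alternating links would let two wires cross, up to scalars. Then any two of $n$ wires could be made adjacent and joined by an edge, again contradicting (Sp).
\end{proof}

\subsection*{Growing a patch}

We work in $J$. A \emph{state} consists of the petal $P$ of a node, an independent set $D\subseteq P$, and a \emph{skeleton} $\Sigma\subseteq P-D$ such that $r(\Sigma)=\kappa(\Sigma,T)=\lambda_J(P)$ in $J/D$. A \emph{linking} is an independent set $C$, with $D\subseteq C\subseteq H-\Sigma$, such that $\Sigma$ keeps its rank in $J/C$ and
\begin{itemize}
\item in case (N1), both $\Sigma$ and $T$ span $J/C$;
\item in case (N2), $T$ is a basis of $J/C$.
\end{itemize}
Linkings exist by the linking theorem, applied to the dual in case (N1). As $C\cup T$ is spanning, $\spn P=\spn{C\cap P}+\partial P$. Since $\Sigma$ keeps its rank,
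\begin{equation}\label{e:compl}
\spn P=\spn{C\cap P}\oplus\partial P.
\end{equation}
So $C$ identifies $\partial P$ with $\spn\Sigma$. A non-zero flat $F$ of $\Sigma$ in $J/C$ is \emph{routable} if
\begin{itemize}
\item in case (N1), $J/C/F$ has rank $m\le2$, its non-zero terminals form $m$ parallel pairs, and $F$ contains no non-zero terminal if $m=2$;
\item in case (N2), $F=\spn y$ for some $y\in\Sigma$, and $\Sigma$ uses at most two terminals that $y$ does not use, at most one on each side of $y$ if $y$ is a link.
\end{itemize}

\begin{lem}\label{l:route}
If $F$ is routable, then the flat $Y$ of $M$ spanned by $C\cap P$ and a basis of $F$ from $\Sigma$ is $Z_P$-cheap in $P$.
\end{lem}

\begin{proof}
Contract $C-P$ in each of $k$ copies of $J$, placed in a row. In case (N1), let one terminal of each pair face left and the other right. This is possible for any cyclic order. Join neighbouring copies by $m$ edges. Join all other non-zero terminals to one vertex in the outer face, and omit the relation at that vertex. In case (N2), identify all copies of each terminal used by $\Sigma$ but not by $y$, one above the row and one below. If $y$ is a link $uv$, also identify $v$ in each copy with $u$ in the next. In both cases the copies of $P$ keep their rank and satisfy (R1) and (R2), with constant $3$.

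Take $w+2$ such rows, sharing the omitted vertex. They are skew, and within distance $w+1$ of a minor $N$ of a host. So on one row, every dependency of $N$ is a dependency of the network. Obtain $N$ by contracting an independent set of the host, and perform the same operations before passing to the quotient by $Z$. The space $Z$ stays intact, and the chosen row becomes a $(k,w+4+\dim Z)$-replica of $(P,U_P,Z_P,Y)$ in $\M$. As $k$ is arbitrary, Lemma~\ref{l:replica} applies.
\end{proof}

Suppose that \eqref{e:goal} fails for our index $i$. Then every routable $F$ contains a vector $v$ with a page $e,e'$. If $r(\Sigma)\le4$, we can \emph{move} to the corresponding child, with the set $C\cap P$ and the skeleton $\Sigma\cup\{e,e'\}$. This is a state, by \eqref{e:compl} and because proper supersets of $P$ in $H$ have larger order. We start at the root, with $D=\emptyset$ and $\Sigma=\{y\}$, and derive a contradiction in each case.

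As long as we choose $F=\spn y$, the skeleton is a \emph{book} with $s$ pages: it has a basis $y,e_1,\ldots,e_s$ and further elements $e_j'=e_j-y$.

\subsubsection*{Case (N1)}

A hyperplane of a minor of $J$ misses at most two terminals, by Lemma~\ref{l:three}. Call a state \emph{tight} if every linking leaves exactly $r(\Sigma)$ non-zero terminals.

\begin{lem}\label{l:flow}
Suppose that we move from a tight state, using a linking $C$ and a page $e,e'$ at $v$. Then $v$ is parallel to a terminal in $J/C$. The new state is tight, and it has a linking whose non-zero terminals are those of $J/C$, with $v$ replaced by $e$ and $e'$.
\end{lem}

\begin{proof}
Let $C'$ be a linking of the new state. Keeping $C\cap P$ and the points occupied by terminals fixed, choose $C$ with $|C\cap C'|$ maximum. Some terminal $t$ is zero in $J/C$ but not in $J/C'$. So there is $x\in C-C'$ such that $t$ is non-zero in $J'=J/(C-x)$. In $J'$ the hyperplane $\spn\Sigma$ misses $t$ and at most one other terminal.

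Contracting any $z\in H$ off this hyperplane gives a linking of $\Sigma$. By tightness $z$ is parallel to a missed terminal, so this linking puts terminals on the same points as $C$. By the choice of $C$, we have $z\notin C'$. As $\Sigma\cup C'\cup\{e\}$ is spanning, $e$ and $e'$ lie off the hyperplane. Hence they are parallel to the two missed terminals, and $C-x$ is the required linking.

In any linking of the new state, $\spn\Sigma$ misses at most two terminals. So contracting a suitable one of $e,e'$ kills at most one terminal, and the new state is tight.
\end{proof}

Consider any linking of a book, and let $\varphi_0,\ldots,\varphi_s$ be the basis dual to $y,e_1,\ldots,e_s$. For $j\ge1$ the kernel of $\varphi_j$ is a flat, so the set $T_j$ of terminals on which $\varphi_j$ is non-zero has size at most two. The same holds for each vertex $\varphi_0+\sum_{j\in I}\varphi_j$ of the cube indexed by $I\subseteq\{1,\ldots,s\}$. A non-zero terminal is non-zero at half of these vertices or more. So there are at most four non-zero terminals, and $s\le3$.

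Suppose that there are four. Then each is non-zero at exactly half of the vertices, and exactly two are non-zero at each vertex. So the sets $T_j$ cover all four, and a step in direction $j$ switches each member of $T_j$ between zero and non-zero. Hence $|T_j|=2$, and exactly one member of $T_j$ is non-zero at each vertex. It follows that the $T_j$ do not form a star with three leaves. So two of them are disjoint, and $\ker\varphi_j\cap\ker\varphi_l$ is routable for some $j,l$.

While the state is not tight, choose a linking with at least $s+2$ non-zero terminals, so that $s\le2$. Then $\spn y$ is routable. This is trivial for $s=0$ and was just shown for $s=2$. For $s=1$ we have $|T_1|=2$, since otherwise three terminals would be non-zero at one vertex. Moving with $F=\spn y$, we therefore reach a tight book.

This book has a routable flat $F$ containing one non-zero terminal if $s$ is even, and none if $s$ is odd. For $s=0$ take $\spn y$, and for $s=3$ take the flat found above. For $s=1,2$ the book has $2^s+s$ hyperplanes, at most $s+1$ of which miss only one terminal, and we take any other. If $s$ is odd, a page in $F$ contradicts Lemma~\ref{l:flow}. If $s$ is even, move once. By Lemma~\ref{l:flow}, $F$ remains routable and now contains no non-zero terminal, so the next page gives the same contradiction.

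\subsubsection*{Case (N2)}

For a basis $C$ of $J/T$, let $\pi_C$ be the projection onto $\spn T$ along $\spn C$. For $x\in C$, let $\psi_x$ be the coefficient of $x$ in the basis $C\cup T$. If $z\in H$ and $\psi_x(z)\ne0$, then $C-x+z$ is a basis of $J/T$ and
\begin{equation}\label{e:pivot}
\pi_{C-x+z}=\pi_C-\frac{\psi_x}{\psi_x(z)}\,\pi_C(z).
\end{equation}
By Lemma~\ref{l:three}, every element uses at most two terminals. This has two consequences for a book.
\begin{itemize}
\item If $y$ is a link $uv$, then each page lies in $\spn{u,v}$ or consists of links $ua$ and $va$. Links do not cross, so there is at most one such $a$ on each side of $y$. In a linking, $\spn y$ is then routable and $s\le3$.
\item If $y$ uses a single terminal $u$ in a linking, then the $j$th page uses exactly one other terminal $a_j$, and the $a_j$ are distinct. We call such a linking a \emph{star}.
\end{itemize}

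\begin{lem}\label{l:star}
Let $\Sigma$ be a book with $s\ge2$ whose linkings are all stars. Suppose that $y$ is a link for some basis $C_0\supseteq D$ of $J/T$. Then $s=2$. Moreover, there are a linking $C$, an element $x\in C-D$ and an element $z$ of a page such that $y$ is a link for the basis $C-x+z$, and $x$ then lies in the span of its two ends.
\end{lem}

\begin{proof}
In $J/D$, contract elements of $C_0$ and delete other elements outside $\Sigma\cup T$ for as long as this preserves $\kappa(\Sigma,T)=s+1$. For each remaining such element $x$, there is a set $A\supseteq\Sigma$ avoiding $T$ and $x$ with $\lambda(A)=\lambda(A+x)=s+1$. These sets of order $s+1$ form a lattice. So there is a chain of them that starts at $\Sigma$, adds one element at a time, and ends at the complement of $T$.

Take a linking of this minor; it extends to a linking $C$ in $J$. As in \eqref{e:compl}, $\pi_C$ maps each $\partial A$ in the chain isomorphically onto $\spn{u,a_1,\ldots,a_s}$. Call the preimages of these terminals the \emph{joints} of $A$. Thus $y$ is a joint of $\Sigma$. At a step from $A$ to $A+x$, either $x\in\partial A$, so that $x$ is spanned by two joints and the joints stay the same, or $x\in C$ and each joint $b$ becomes $b-\psi_x(b)x$.

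Suppose that each such $\psi_x$ is non-zero on only one joint. Then all the joints, together with the remaining terminals, form a basis in which every element has at most two non-zero coordinates, while $y$ and the terminals have one. In such a frame matrix no circuit contains $y$ and two terminals. This contradicts the property of $C_0$. So some $\psi_x$ is non-zero on two joints, and hence on the corresponding joints of $\Sigma$.

Identify these joints with $u,a_1,\ldots,a_s$. Suppose that $\psi_x(u)=0$, and say $\psi_x(a_1),\psi_x(a_2)\ne0$. By \eqref{e:pivot}, for the basis $C-x+e_1$ both $e_2$ and $e_2'$ use $a_1$ and $a_2$, and one of them uses $u$, which is impossible. So $\psi_x(u)\ne0$, and $\psi_x(a_j)\ne0$ for some $j$.

For any such $j$, take $z$ in the $j$th page with $\psi_x(z)\ne0$. For the basis $C-x+z$, the book is projected into $\ker\psi_x$, the element $y$ is a link $ua_j$, and $x$ lies in $\spn{u,a_j}$. Each other page consists of links $ua_l$ and $a_ja_l$, which forces $\psi_x(a_l)\ne0$. So $j$ is arbitrary, and we may take $a_j$ next to $u$ in the cyclic order of $u,a_1,\ldots,a_s$. Then all other $a_l$ lie on one side of $y$, and $s=2$.
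\end{proof}

In this case call a state \emph{tight} if $\Sigma$ uses exactly $r(\Sigma)$ terminals in every linking.

\begin{lem}\label{l:pot}
Suppose that we move from a tight state, using a linking $C$ and a page $e,e'$ at $y\in\Sigma$. The new state is tight. It has a linking that agrees with $C$ on $\Sigma$, up to renaming and rescaling terminals, and in which $e$ uses a further terminal.
\end{lem}

\begin{proof}
Let $C'$ be a linking of the new state. Keeping $C\cap P$ and the image of $\Sigma$ fixed in the above sense, choose $C$ with $|C\cap C'|$ maximum. Call a terminal \emph{spare} if $\pi_C(\Sigma)$ does not use it. Suppose that $\pi_C(e)$ uses no spare terminal. Then $\pi_C(z)$ uses one for some $z\in C'$. Otherwise $\pi_C$ and $\pi_{C'}$ would have the same spare coordinates, and $\pi_{C'}(\Sigma+e)$ would use only $r(\Sigma)$ terminals.

Exchange $z$ for some $x\in C-C'$. By \eqref{e:pivot} we get another linking of $\Sigma$. Either the image of $\Sigma$ is unchanged, or a spare terminal $t$ comes into use. In the latter case tightness forces some $t'$ out of use. Then $\pi_C(z)$ is a link $tt'$, and the exchange just renames $t'$ as a multiple of $t$. This contradicts the choice of $C$, so $C$ is the required linking.

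The new state is tight because, if $e$ used two terminals not used by $\Sigma$, then $e'=e-y$ would use three.
\end{proof}

The first move, with any linking, produces a triangle. In any linking of it one of its three elements is a link, and we rename that element $y$. We keep moving with $F=\spn y$, maintaining that $y$ is a link for some basis containing $D$. Whenever possible we use a linking in which $y$ is a link, and then $s\le3$. Otherwise $s=2$, and we take $C,x,z$ from Lemma~\ref{l:star}. If $x\notin P$ we use the star $C$. The flat $\spn y$ is routable, and $C-x+z$ shows that our condition persists.

Since $s$ cannot reach $4$, we eventually have $x\in P$. Replace the page containing $z$ by the element $x$. The new skeleton has rank three and has the linking $C-x+z$, in which $y$ is a link and the remaining page uses a third terminal. This state is tight. Indeed, by \eqref{e:compl} the terminals used in a linking depend only on its part outside $P$, and that part together with $C\cap P$ is a linking of the book, hence a star. Now move twice, using Lemma~\ref{l:pot}. We obtain a linking in which $y$ is a link and three pages use three different further terminals. This is impossible, and the proof of Theorem~\ref{t:struct} is complete.

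\section{Proof of Theorem~\ref{t:wire}}\label{s:wire}

Let $K$ be large and finite. In this section \emph{bounded} and $O(1)$ mean independent of $K$. It suffices to find, for each $K$, a gadget whose networks with at most $k$ discs satisfy (N1) or (N2) with bounded $w$, where $k\to\infty$ with $K$. The number of terminals will be bounded, so one gadget will occur for infinitely many $K$.

Choose $K$ petals $H_j$ of the common type, each a petal over the union of $X$ and the earlier ones. By stability $S=X\cup\bigcup_jH_j$ is closed, with $\lambda(S)=\lambda(X)+Kd$. We first simplify the scaffold around $S$, then express the result as a network, and finally separate the petals from each other.

\begin{lem}\label{l:remove}
Let $N_0$ have the scaffold $G=N_0/C\setminus D$, and let $S$ be small with $\lambda(S)=\rho(S)$. By performing some of these contractions and deletions outside $S$, we obtain a minor $N$ in which $\lambda(S)$ and $\rho(S)$ are unchanged and $E(N)-E(G)\subseteq\cl(S)$.
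\end{lem}

\begin{proof}
Remove elements $e\notin\cl(S)$ one at a time. If a small set $A\supseteq S$ then had order less than $\rho(S)$, the set $A+e$ would have had order at most $\rho(S)$, giving $e\in\cl(S)$.
\end{proof}

In $N$, take a cut of the graph of $G$ and add its edges outside $\cl(S)$, with signs. The result lies in the finite space $\partial\cl(S)$, and we call it the \emph{label} of the cut. Labels are additive, and a cut that avoids $\cl(S)$ and has label zero is a dependency of $N$. Dually, cycles have labels, which detect dependencies of $N^*$.

The next lemma is a block version of the unavoidable-submatrix theorem of Ding, Oporowski, Oxley and Vertigan~\cite{DOOV}.

\begin{lem}\label{l:ramsey}
For all $d,m,k$ the following holds when $K$ is large. Let $B$ be a basis of a vector space and let $B_0\subseteq B$. Let $\sigma_1,\ldots,\sigma_K$ be jointly independent $d$-tuples of vectors, no two with the same $B_0$-coordinates. For each $j$ and each $d$-tuple $x$ from $B$ that starts in $B_0$, let $\xi(\sigma_j,x)$ be an $m$-tuple of vectors that starts with $\sigma_j$. Then, after renumbering, there are disjoint such tuples $x_1,\ldots,x_k$ and $m\times d$ matrices $\mathsf A,\mathsf C$, with the first $d$ rows of $\mathsf A$ independent, such that
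\begin{equation}\label{e:iso}
\xi_j:=\xi(\sigma_j,x_j)=\mathsf Ax_j+\mathsf C\sum_{l>j}x_l\qquad(j\le k)
\end{equation}
modulo the other members of $B$ and a subspace of dimension at most $2d$.
\end{lem}

\begin{proof}
By compactness we may assume that there are infinitely many $\sigma_j$. View them as functions $B\to\F^d$, with pointwise limit $\sigma$ along an ultrafilter. For all but finitely many $j$, the coordinate functions of $\sigma_j-\sigma$ are independent and do not all vanish on $B_0$. So we can choose $x_j$ on which $\sigma_j-\sigma$ is non-singular. Select indices one at a time, so that each new $\sigma_j$ agrees with $\sigma$ on the earlier $x_l$. This also makes the $x_l$ disjoint. By Ramsey's theorem we may assume that the coefficient of $x_l$ in $\xi_j$, after subtracting $\sigma$ from $\sigma_j$, depends only on the sign of $l-j$. Now work modulo the tuples $\sigma$ and $\sum_lx_l$.
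\end{proof}

Up to bounded distance we may treat \eqref{e:iso} as exact, with independent $x_j$. It survives passing to a subsequence. Take $k\equiv1\pmod3$, and contract $x_j$ and $\xi_j$ for all $j\equiv1\pmod 3$. The only further relations this creates are $\mathsf C(x_{j-1}+x_j)=0$ for $j\equiv0$. So the tuples $x_j$ with $j\equiv0$ stay independent and satisfy $\xi_j=\mathsf Ax_j$. We call this step \emph{isolation}. When $\sigma_j$ is a basis of $\partial H_j$, we contract it by contracting $H_j$.

\subsection*{Complete graphs}

This case resembles arguments of Geelen and Nelson~\cite{GN}. Take $N$ from Lemma~\ref{l:remove}, and extend the labelling of cycles additively to oriented edges. By Ramsey's theorem there is a complete bipartite subgraph $\Gamma_0$ with infinite sides, avoiding $\cl(S)$, whose edges all have the same label when directed away from one side. Its cycles have label zero, so every dependency of $N$ restricts to a member of the cut space of $\Gamma_0$.

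For each vertex $v$ of $\Gamma_0$, let $t_v$ be the signed sum of its edges in $\Gamma_0$. Let $T$ be the set of these vectors, and let $J=(N\setminus E(\Gamma_0))\cup T$. Then $N$ is the flow network on $J$ and $\Gamma_0$ with $t_v$ attached at $v$. A set of finite order that avoids $\Gamma_0$ is small, so $\kappa_J(S,T)=\lambda(S)$. Also $T$ is spanned by the rest of $J$, since vertex stars are dependencies of $G$. By the dual linking theorem we may pass to a minor on $S\cup T$ with $\spn T=\partial S$. Delete $X$, replace the petals and factor out $Z$. The spaces $\partial H_j$ are now skew subspaces of the finite space $\spn T$.

Choose a basis $B\subseteq T$. On each side of $\Gamma_0$, infinitely many vertices have the same $t_v$. Taking $q$ of them from each side gives a connected set that is adjacent to every other vertex and whose terminals sum to zero. Using such sets as branch sets, we can attach any finite graph to any members of $B$. We isolate the other vertices of $B$ in the graph, and put all remaining vertices in one branch set, which imposes a single relation. So every flow network on the terminals $B$ is within distance one of a minor of a host.

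Apply Lemma~\ref{l:ramsey} with $B_0=B$ and with $\xi=\sigma_j$ a basis of $\partial H_j$, and isolate. Delete the petals with $j\equiv2$, and join their terminals to one more vertex. The petals with $j\equiv0$, with terminals $x_j$, are skew copies of one gadget. This gives (N1).

\subsection*{Grids}

\subsubsection*{Step 1: Cleaning}

Apply Lemma~\ref{l:remove}, and give each vertex and face the label of its star or boundary. Colour the position $(a,b)$ by the total label of the vertices, and the total label of the faces, that lie below and to the left of it. Call a row or column \emph{special} if it is on the boundary or contains an end of one of the $K$ edges $y_j$. For the colouring only, add a special row and column just beyond the last ones. By the bipartite Ramsey theorem, choose an infinite \emph{bundle} of lines in each infinite gap between special lines, so that the colour is constant wherever a bundle crosses a bundle or a special line.

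The special lines and the bundles define a coarser grid $G'$. Its vertices are the blocks $[a,a')\times[b,b')$ between consecutive chosen lines, each contracted along a spanning tree that contains its first row and column. Its edges lie on the chosen lines and include the $y_j$. By inclusion--exclusion, a block or a coarse face has label zero if $a,a'$ or $b,b'$ belong to one bundle. So all but finitely many block cuts are dependencies, and all but finitely many boundaries of coarse faces are dependencies of the dual.

Apply Lemma~\ref{l:remove} again, with the scaffold $G'$, and call the result $N$. Some edges outside $G'$ may be left over, all of them in $\cl(S)$. Suppose that the boundary of a coarse face has a leftover edge while its coarse edges avoid $\cl(S)$. In the cycle matroid of the partly reduced grid, its coarse edges then sum to a non-zero vector spanned both by $\cl(S)$ and by its complement. Disjoint faces give independent vectors, so this happens finitely often. The dual argument applies to block cuts. Therefore all but finitely many vertex stars of $G'$ are dependencies of $N$, and all but finitely many face boundaries are dependencies of $N^*$.

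\subsubsection*{Step 2: Holes}

Enclose the exceptional vertices and faces, and the edges of $G'$ in $\cl(S)$, in finitely many finite rectangles. We may assume that the rectangles are infinitely far apart, and that each meets the boundary or is infinitely far from it. Delete their vertices to obtain a graph $\Gamma_0$ on the sphere. Its outer face and the faces containing rectangles are the \emph{holes}. The edges joining $\Gamma_0$ to a rectangle are the terminals, and $T_h$ is the cyclically ordered set of terminals of the hole $h$. The $K$ edges $y_j$ lie in distinct holes, which we call \emph{marked}.

Fix another face $f_0$, and a dual path from $f_0$ to each hole $h$. Let $p_h$ be the signed sum of the edges that this path crosses, and let $J$ consist of $N\setminus E(\Gamma_0)$ and the vectors $p_h$. By Step 1, the restriction to $\Gamma_0$ of a dependency of $N$ is a combination of vertex stars and of these paths. So $N$ is the flow network $J[\Gamma_0]$ with the relations defining the $p_h$ added. The $p_h$ are independent modulo $\spn T$, because this is true in $G'$.

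A \emph{drawing} is a finite graph drawn outside the holes, whose edges may end at terminals. The rectangles are infinitely far apart, so every drawing is isotopic to a minor of $\Gamma_0$ with its terminals attached. Hence, for every drawing $\Gamma$, we get a minor of $N$ from $J[\Gamma]$ by equating each $p_h$ with the signed sum of the edges that cross its path.

Sets that avoid $\Gamma_0$ and $T$ have the same order in $J$ as in $N$, so $\kappa_J(S,T)=\lambda(S)$. In $G'$ we can route a path through each $y_j$ between two terminals of its hole. After deleting $X$ we therefore have, with $\hat H=\bigcup_jH_j$ and for every set $I$ of marked holes,
\begin{equation}\label{e:linked}
\kappa(\hat H,T)\ge Kd-O(1),\qquad\kappa\Bigl(\hat H,\bigcup_{h\in I}T_h\Bigr)\ge|I|-O(1).
\end{equation}

\subsubsection*{Step 3: Flows or potentials}

Let $\phi_h$ be the sum of the terminals of $h$, and let $\Lambda$ be the span of the $\phi_h$. Let $\Pi$ be the space of combinations of the $p_h$ that are spanned by the other elements of $J$. We claim that $\Lambda$ or $\Pi$ has bounded dimension.

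Suppose not, and let $n$ be large. Contract elements until $T$ and the $p_h$ span $J$. There are $n^2$ elements of $N$ whose $p_h$-coordinates are independent on some set $I$ of $n^2$ holes. Join the terminals of each hole to a vertex beside it. For each $h\notin I$, join that vertex to a common centre by an edge, which then equals $\phi_h$. Contract elements of the drawing so that the rank is $n$ and $n$ of these edges form a basis.

We can push a finger of such an edge around any hole $h\in I$. This adds the edge to $p_h$ and changes nothing else. Add an independent uniformly random subset of the basis to each $p_h$ with $h\in I$. Any two of our $n^2$ elements are then dependent with probability at most $(q+1)2^{-n}$. So some minor of $M$ has rank $n$ and $n^2$ points, a contradiction.

If $\Pi$ has bounded dimension, we simply discard the $p_h$. If $\Lambda$ has bounded dimension, factor it out. Now every face has a well-defined vector, the signed sum along any dual path from $f_0$, and each edge is the difference of its two faces. Here the terminals divide each hole into sectors, which count as faces. Take the sector vectors as the new terminals. Up to one relation at $f_0$, we have a potential network on the dual grid, in which every drawing can again be realized. In this case we replace $J$ by its dual for the rest of the proof, and aim for (N2).

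In both cases, before any dualizing, we replace the petals and factor out $Z$. We obtain a configuration $J$ that satisfies \eqref{e:linked}, such that $J[\Gamma]$ is within bounded distance of a minor of a host, or of the dual of one, for every drawing $\Gamma$. By (Sp), these networks and their duals are linearly dense. Drawings allow us to contract any terminal, to replace consecutive terminals by their sum, and to fuse holes. They also allow us to delete the remaining terminals of any set of holes, at the price of one relation, by joining them to a common vertex.

\subsubsection*{Step 4: Holes are almost disconnected}

We claim that if $T'$ consists of one terminal from each of some holes, and $T''$ consists of all terminals of the other holes, then $\kappa_J(T',T'')$ is bounded. The proof uses only the properties of drawings just listed.

Suppose not, and fuse the other holes into one hole $h_0$. By the linking theorem, some contraction has a large basis $B\subseteq T''$ and another basis of terminals $t_j\in T'$. Let $h_j$ be the hole of $t_j$. Apply Lemma~\ref{l:ramsey} with $d=1$ and $B_0=B$. Let $\xi(t_j,x)$ consist of $t_j$, the sum of the other terminals of $h_j$, and the sum of the terminals of $h_0$ that precede $x$ from a fixed starting point. We may assume that the $x_j$ occur in order around $h_0$.

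Isolate, contracting only the first two entries of $\xi_j$. If the first two rows of $\mathsf C$ vanish, also contract the $x_j$ with $j\equiv2$. Now, for $j\equiv0$, the vector $x_{j-1}$ is a multiple of $x_j$. So are the two sums at $h_j$. By \eqref{e:iso}, so are the sums over the intervals of $h_0$ from $x_{j-2}$ to $x_j$ and from $x_j$ to $x_{j+1}$. Discarding the other holes and terminals, we have many skew, isomorphic pieces of rank one. Each has one end at its own hole and one end at an interval of $h_0$, and both ends are non-zero. By summing, each end becomes either one non-zero terminal or two opposite ones.

Join the ends at consecutive intervals of $h_0$ in pairs. Each resulting piece ties together two holes of its own, with values equal up to sign. If its ends are single terminals, then two pieces in series act as an edge that may cross anything. We obtain the bond matroid of a large complete graph, whose dual is not sparse.

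Otherwise a wire can pass through each end. Draw $n$ disjoint closed wires, with values $z_1,\ldots,z_n$, each through one end of $n-1$ pieces. For each $a<b$, draw three paths between two new vertices: one through a free end carrying $z_a$, one through a free end carrying $z_b$, and a single edge. That edge equals $\pm z_a\pm z_b$. We get $\binom n2$ points in rank $n$. Both outcomes contradict (Sp), which proves the claim.

\subsubsection*{Step 5: Separating the petals}

Consider the matroid on $T$ with rank function $\kappa(\hat H,\cdot)$. By \eqref{e:linked} and a greedy choice, it has an independent set $B_0$ of $K/2-O(1)$ terminals from distinct holes. Extend $B_0$ to a basis $B$. Each petal has order at most $d$. So, after discarding $O(1)$ petals, the union of the $K'$ others has connectivity exactly $K'd$ to $B$. In particular, the restriction and the contraction to each of them are unchanged. By the linking theorem, we may contract elements so that $B$ stays independent and spans $T$, and the spaces $\partial H_j$ are skew subspaces of $\spn B$. Their sum has bounded codimension, so the bases $\sigma_j$ of many of them have distinct $B_0$-coordinates.

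For a tuple $x$ from $B$, let $h(x)$ be the hole of its first entry. Let $\xi(\sigma_j,x)$ consist of $\sigma_j$ and the sums of the terminals of $h(x)$ between consecutive members of $x$, padded with zeros to length $2d$. Apply Lemma~\ref{l:ramsey}. The holes $h_j=h(x_j)$ are distinct. Passing to a subsequence, we may assume that $x_l$ avoids $h_j$ for $l\ne j$, and that all $x_j$ are positioned in the same way relative to $h_j$. Replace the terminals of $h_j$ outside $x_j$ by these sums, and isolate.

The petals with $j\equiv0$, together with $x_j$ and the sums at $h_j$, are now skew copies of one configuration. Its terminals span $\partial H_j$. As $H_j$ is indecomposable, it lies in one component, and so does all of $x_j$. If $x_j$ had a terminal outside $h_j$, these components would link the first entries of the $x_j$ to the other holes with unbounded connectivity, contrary to Step 4. So all the terminals of each copy lie in its own hole $h_j$. Discard all other holes and petals. Every planar flow network on these copies is now given by a drawing. This proves (N1), or (N2) if we dualized in Step 3. \qed

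\section{Concluding remarks and open problems}\label{s:remarks}

\subsubsection*{The finite list}
We used the finite list of excluded minors only to know that patches of a given order have finitely many types. It would be interesting to remove this hypothesis without proving the full well-quasi-ordering theorem.

\subsubsection*{Other matroids}
The conjectures of~\cite{GGW15} concern all linearly dense minor-closed classes, and in that generality they remain open. Our pigeonhole arguments need a finite field.

\begin{qn}
Do Theorems~\ref{t:rational}--\ref{t:periodic} hold for the real-representable matroids with no $U_{2,t}$-minor and no $M(K_t)$-minor?
\end{qn}

\subsubsection*{Exact attainment}
Theorem~\ref{t:pathwidth} loses an additive constant. For classes of bounded branch-width, Kapadia~\cite{Kap} showed that no loss is necessary.

\begin{qn}
Is $ex_\M$ itself always attained by a subclass of bounded path-width?
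\end{qn}

\end{document}
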